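\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ver}{\operatorname{vert}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Dynamics seen through every analytic observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic smooth diffeomorphism of a compact $m$-manifold is reconstructed by every non-constant real analytic observable: $2m$ consecutive measurements embed the manifold outside a finite set. Dually, one generic smooth observable serves all nondegenerate analytic systems, invertible or not. In particular it sees the entropy and the measure of maximal entropy of every holomorphic endomorphism of $\mathbb P^n$.
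\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An experiment seldom has access to the full state of a system. It records one number at each time step, and the apparatus dictates which function of the state this is. One would like to know that the record nevertheless contains the dynamics. We will show that for a typical smooth system it does, whichever non-constant analytic function is recorded.

Let $M$ be a compact smooth manifold without boundary, of dimension $m\ge1$. For a map $f:M\to M$ and an observable $g:M\to\R$ put
$$
\Phi_k=(g,\,g\circ f,\dots,\,g\circ f^{k-1}),\qquad \Phi_\infty=(g\circ f^j)_{j\ge0}.
$$
The \emph{observed system} is the shift $Q$ on the compact set $S=\Phi_\infty(M)\subset\R^{\mathbb N}$. The basic result is due to Takens \cite{T1}; see also Aeyels \cite{Ae}.

\begin{theorem}[Takens]
For a generic pair consisting of a $C^2$ diffeomorphism $f$ and a $C^2$ function $g$, the map $\Phi_{2m+1}$ is an embedding.
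\end{theorem}

Sauer, Yorke and Casdagli \cite{SYC} fix $f$ and perturb only $g$, and Bara\'nski, Gutman and \'Spiewak \cite{BGS} need fewer measurements when a null set is discarded. Navarrete and Viswanath \cite{NV} take for $g$ a coordinate function and perturb only $f$, using $4m+2$ measurements. In all these results the good observables depend on the map, or the good maps on the observable.

Forn\ae ss and Peters \cite{FP} asked what survives when the observable is prescribed. They proved that the real parts of the orbits of a non-exceptional complex polynomial retain its entropy and its unique measure of maximal entropy. Boc Thaler \cite{B} treated the exceptional polynomials, and Boc Thaler and Kuzman \cite{BK} treated rational maps observed through the distance to the origin. Each of these theorems concerns one observable in one complex dimension.

Our main result requires no genericity of the observable. We say that $\Phi:M\to\R^k$ is an \emph{embedding outside a finite set} if there are only finitely many pairs $x\ne y$ with $\Phi(x)=\Phi(y)$, and only finitely many points where $d\Phi$ is not injective.

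\begin{theorem}\label{main}
Let $M$ be a compact connected real analytic manifold of dimension $m$. There is a residual set of $f\in\Diff^\infty(M)$ such that the following holds for every non-constant real analytic $g:M\to\R$.
\begin{enumerate}
\item[(i)] The map $\Phi_{2m}$ is an embedding outside a finite set.
\item[(ii)] For all sufficiently large $k$ the exceptional points of $\Phi_k$ are periodic.
\item[(iii)] The maps $f$ and $Q$ have the same topological entropy, and $\Phi_\infty$ induces an entropy preserving bijection between their non-atomic ergodic measures.
\end{enumerate}
\end{theorem}

The statement is sharp. The finite set cannot be omitted, $2m$ cannot be replaced by $2m-1$, and analytic functions cannot be replaced by smooth Morse functions. For a compact family of observables the residual set can be taken open and dense, and there is a version for $C^r$ diffeomorphisms with $r\ge1$; see Theorem \ref{open}.

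Theorem \ref{main} comes from a result in which both the map and the observable range over large families. A smooth function is \emph{nowhere flat} if at each point some derivative of positive order is non-zero. A set of smooth maps is \emph{$\sigma$-compact} if it is a countable union of sets that are compact in the $C^\infty$ topology. By the Arzel\`a--Ascoli theorem, the analytic functions on $M$, the analytic self-maps of $M$, and each Gevrey class are $\sigma$-compact. We also use a mild nondegeneracy condition on $f$, Definition \ref{nondeg}. It holds for diffeomorphisms whose periodic points are hyperbolic, and for all holomorphic endomorphisms of $\mathbb P^n$ of degree at least two. For non-invertible maps the appropriate goal is that $\Phi_k(x)$ determine $f^{k-1}(x)$, as in \cite{T2}.

\begin{theorem}\label{uniform}
Let $N$ be a smooth manifold, and let $\mathcal F\subset C^\infty(M,M)$ and $\mathcal H\subset C^\infty(N,\R)$ be $\sigma$-compact. There is a residual set of $\psi\in C^\infty(M,N)$ such that, for every nondegenerate $f\in\mathcal F$ and every nowhere flat $h\in\mathcal H$, the observable $g=h\circ\psi$ has the following properties.
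\begin{enumerate}
\item[(i)] If $f$ is a diffeomorphism, then $\Phi_{2m}$ is an embedding outside a finite set.
\item[(ii)] For $1\le k\le 2m$, the pairs $(x,y)$ with $\Phi_k(x)=\Phi_k(y)$ and $f^{k-1}(x)\ne f^{k-1}(y)$ lie in a countable union of submanifolds of $M\times M$ of dimension $2m-k$.
\end{enumerate}
\end{theorem}

By (ii), $m+1$ measurements already suffice at Lebesgue almost every point. With $N=M$ the theorem says that a nondegenerate system, written in generic smooth coordinates, is seen by all non-constant analytic observables. With $N=\R$ and $h$ the identity it gives one observable for all nondegenerate analytic systems. In complex dynamics this leaves no exceptional maps.

\begin{corollary}\label{hol}
There is a residual set of smooth functions $g:\mathbb P^n\to\R$ such that the following holds for every holomorphic endomorphism $f$ of every degree $d\ge2$. For $x$ outside a countable set, $\Phi_{4n}(x)$ determines $f^{4n-1}(x)$. The observed system has topological entropy $n\log d$, and the push-forward of the equilibrium measure is its unique measure of maximal entropy.
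\end{corollary}

Genericity is always meant in the sense of Baire. Our theorems do not apply to a prescribed pair of analytic $f$ and $g$, so they do not contain the theorem of \cite{FP}.

The usual proof of Takens' theorem counts parameters. Such a count cannot handle all analytic observables, since these interpolate any finite amount of data. We argue instead that infinitely many failures produce a formal curve of failures. A small and rapidly oscillating plane wave makes the Taylor coefficients of $\psi$ too large, at every point at once, for any such curve to exist.

The idea that one generic smooth object can serve all analytic systems appears in the universal inputs of Sontag and Wang \cite{SW}. Transcendence properties of generic smooth functions were studied by Grigoriev \cite{G} and Le Gal \cite{L}. We borrow the formal Newton method from Tougeron \cite{To}, a desingularization argument from Wilkie \cite{W}, the double point ideal from Mond \cite{Mo}, and the triangular treatment of overlapping orbits from \cite{SYC}. The forms we need are proved below.

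Section 2 collects facts about formal arcs and gives the examples showing sharpness. Section 3 contains the main step, a transversality theorem along arcs. In Section 4 we apply it to mirrored orbits and prove Theorem \ref{uniform}. Entropy is treated in Section 5, and Theorem \ref{main} is proved in Section 6.

\section{Preliminary results}

Let $\K=\C((t))$, with valuation $\ord$. The symbol $O(t^n)$ denotes a series divisible by $t^n$. An \emph{arc} at $\xi\in\R^e$ is an element $\gamma$ of $\xi+(t\C[[t]])^e$. Thus the base point is real, but the other coefficients may be complex. The \emph{order} of $\gamma$ is the least order of a coordinate of $\gamma-\xi$; constant arcs have order $\infty$.

A smooth map is evaluated along an arc by substitution in its Taylor series. This respects composition, so arcs in manifolds make sense, and diffeomorphisms preserve their order. Ranks along arcs are taken over $\K$.

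\begin{lemma}\label{select}
Let $F$ be a finite system of smooth complex valued functions near $\xi\in\R^e$. Suppose that no non-constant arc at $\xi$ solves $F=0$. Then $F$ has no zeros in a punctured neighborhood of $\xi$. Moreover, the hypothesis persists under small perturbations of $\xi$ and $F$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of formal power series at $\xi$, with maximal ideal $\mathfrak m$, and let $I$ be generated by the Taylor series of $F$. If $R/I$ had positive dimension, it would have a one-dimensional domain as a quotient. The normalization of that domain is $\C[[t]]$, and this would give a non-constant solution. Hence $c=\dim_\C R/I$ is finite, and
$$
\dim_\C R/(I+\mathfrak m^{c+1})\le c.
$$
This inequality is a lower bound for the rank of a matrix of derivatives of $F$ at $\xi$, so it persists under perturbation. It implies that $I+\mathfrak m^j=I+\mathfrak m^{j+1}$ for some $j\le c$, and then $\mathfrak m^c\subset I$ by Nakayama's lemma. This inclusion excludes non-constant solutions. It also shows that $|u-\xi|^c=O(|u-\xi|^{c+1})$ for the zeros $u$ of $F$.
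\end{proof}

\begin{definition}
A smooth map $\Phi:M\to\R^k$ \emph{separates arcs} if $\Phi\circ\gamma\ne\Phi\circ\delta$ for any two distinct arcs that are not both constant, and $d\Phi$ has rank $m$ along every non-constant arc.
\end{definition}

\begin{lemma}\label{separate}
The maps that separate arcs form an open subset of $C^\infty(M,\R^k)$. Each of them is an embedding outside a finite set.
\end{lemma}

\begin{proof}
Near a pair off the diagonal consider the system $\Phi(x)-\Phi(y)=0$. Near the diagonal write, in a convex chart,
$$
\Phi(x)-\Phi(y)=A(x,y)(x-y),\qquad A(x,y)=\int_0^1d\Phi(y+s(x-y))\,ds,
$$
and add the $m\times m$ minors of $A$ to the system. The zeros are the pairs $x\ne y$ with $\Phi(x)=\Phi(y)$, and the pairs $(x,x)$ where $d\Phi$ is not injective. The same description holds for arcs. So $\Phi$ separates arcs if and only if no non-constant arc solves one of these systems. Both claims follow from Lemma \ref{select} and the compactness of $M\times M$.
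\end{proof}

\begin{definition}\label{nondeg}
A smooth map $f:M\to M$ is \emph{nondegenerate} if, for every non-constant arc $\gamma$, the arc $f\circ\gamma$ is non-constant and $f^j\circ\gamma\ne\gamma$ for all $j\ge1$.
\end{definition}

In that case the arcs $f^j\circ\gamma$, $j\ge0$, are non-constant and distinct. By Lemma \ref{select} the sets $\{f^i=f^j\}$, $i\ne j$, are finite, so $f$ has only countably many preperiodic points.

\begin{lemma}\label{nondegex}
Diffeomorphisms whose periodic points are hyperbolic, and holomorphic endomorphisms of $\mathbb P^n$ of degree at least two, are nondegenerate.
\end{lemma}

\begin{proof}
If $f^j\circ\gamma=\gamma$, then the leading coefficient of $\gamma$ is fixed by $df^j$. This settles the first case. In the second case use the coordinates $(z,\bar z)$. An arc is then a pair of formal holomorphic curves, on which the map acts by $f$ and its conjugate. The holomorphic equations $f(z)=f(\xi)$ and $f^j(z)=z$ have only isolated solutions. By the Nullstellensatz they have no non-constant formal solutions.
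\end{proof}

The next lemma is Newton's method. We split the variables as $u=(u',u'')$, with $\rho$ coordinates in $u'$, and split arcs in the same way.

\begin{lemma}\label{newton}
Let $F=(F_1,\dots,F_\rho)$ be formal power series at $u_0$, and let $\Delta=\det\partial F/\partial u'$. Let $\Gamma$ be an arc at $u_0$ with $\ord\Delta(\Gamma)=\kappa<\infty$.
\begin{enumerate}
\item[(i)] If $F(\Gamma)=O(t^L)$ with $L>2\kappa$, there is an arc $\tilde\Gamma=\Gamma+O(t^{L-\kappa})$ with $\tilde\Gamma''=\Gamma''$ and $F(\tilde\Gamma)=0$. Each coefficient of $\tilde\Gamma$ is a universal polynomial in finitely many coefficients of $F$ and $\Gamma$ and in the inverse of the leading coefficient of $\Delta(\Gamma)$. If $F(\Gamma)=0$ then $\tilde\Gamma=\Gamma$.
\item[(ii)] For any arc $\tilde\Gamma=\Gamma+O(t^{\kappa+1})$ with $\tilde\Gamma''=\Gamma''$ we have
$$
\ord(\tilde\Gamma-\Gamma)\ge\ord(F(\tilde\Gamma)-F(\Gamma))-\kappa.
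$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=(\partial F/\partial u')(\Gamma)$, so that $J^{-1}=O(t^{-\kappa})$. Replacing $\Gamma'$ by $\Gamma'-J^{-1}F(\Gamma)$ changes $\Gamma$ by $O(t^{L-\kappa})$ and keeps the leading term of $\Delta(\Gamma)$. It replaces $L$ by $2(L-\kappa)>L$. Iterating gives (i). For (ii) put $\eta=\tilde\Gamma'-\Gamma'$. Then $J^{-1}(F(\tilde\Gamma)-F(\Gamma))=\eta+O(t^{2\ord\eta-\kappa})$ has the same order as $\eta$.
\end{proof}

We next study how a linear differential expression acts on high powers. Let $\omega\ge1$, let $z_1,\dots,z_n\in t^\omega\C[[t]]$, and let $c_{i,a}\in\C[[t]]$ for $1\le i\le n$ and $0\le a\le r$. For $w\in\C[[z]]$ define $\Lambda(w)$, and for $j\ge r$ define complex numbers $E_\tau(j)$, by
\begin{equation}\label{Lambda}
\Lambda(w)=\sum_{i,a}c_{i,a}\,w^{(a)}(z_i),\qquad \Lambda(z^j)=t^{(j-r)\omega}\sum_{\tau\ge0}E_\tau(j)\,t^\tau.
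\end{equation}
We regard $E_\tau$ as a function on the integers $j>r+\tau$.

\begin{lemma}\label{exp}
\begin{enumerate}
\item[(i)] Each value $E_\tau(j)$ is a polynomial in the coefficients of order at most $\tau$ of the series $c_{i,a}$ and $z_i/t^\omega$.
\item[(ii)] If $E_\tau$ vanishes at $n(r+\tau+1)$ consecutive integers, then $E_\tau\equiv0$.
\item[(iii)] Suppose that $\sum_{i:\,z_i=z_*}c_{i,a}\ne0$ for some $a$ and some $z_*$ of order exactly $\omega$. Then $E_\tau\not\equiv0$ for some $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta_i=z_i/t^\omega$ and $(j)_a=j(j-1)\cdots(j-a+1)$. Then $E_\tau(j)$ is the coefficient of $t^\tau$ in
$$
\sum_{i,a}(j)_a\,c_{i,a}\,t^{(r-a)\omega}\zeta_i^{\,j-a}.
$$
This gives (i). For $j>r+\tau$, an index with $\zeta_i(0)=0$ contributes nothing. Any other index contributes $\zeta_i(0)^j$ times a polynomial in $j$ of degree at most $r+\tau$. So $E_\tau$ satisfies a linear recurrence of order at most $n(r+\tau+1)$ with non-zero characteristic roots. This gives (ii).

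If all $E_\tau$ vanish, then the sequence $t^{-j\omega}\Lambda(z^j)$ tends to $0$ in $\K$. For $j>r$ it equals $\sum_\zeta P_\zeta(j)\zeta^j$, where $\zeta$ runs over the distinct non-zero $\zeta_i$ and $P_\zeta\in\K[j]$. The polynomials $(j)_a$ are independent, so $P_{\zeta_*}\ne0$ for $\zeta_*=z_*/t^\omega$. Let $\mathsf S$ be the shift $j\mapsto j+1$. The operator $\mathsf S-\zeta$ lowers the degree of $P_\zeta$ by one, kills it if it is constant, and preserves the degrees of the other polynomials. Hence a product of such operators turns our sequence into a non-zero multiple of $\zeta_*^j$. This does not tend to $0$, because $\zeta_*$ is a unit. The contradiction proves (iii).
\end{proof}

Our plane waves will have the profile $\varphi(\theta)=\cos\theta+\cos(2\theta+1)$.

\begin{lemma}\label{profile}
For each real $\theta$ there are at most two integers $j\geq 0$ with $\varphi^{(j)}(\theta)=0$.
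\end{lemma}

\begin{proof}
Up to sign, $\varphi^{(j)}(\theta)$ is $\cos\theta+2^j\cos(2\theta+1)$ for even $j$, and $\sin\theta+2^j\sin(2\theta+1)$ for odd $j$. The two cosines never vanish together, and neither do the two sines. So there is at most one zero of each parity.
\end{proof}

We end this section with the examples. Here $M$ is analytic and connected, and $f$ is a nondegenerate diffeomorphism. Recall that analytic functions on $M$ can have prescribed jets at finitely many points.

\begin{example}
Given $k$ and a finite set $X$, some non-constant analytic $g$ vanishes on $X\cup\dots\cup f^{k-1}(X)$. Then $\Phi_k$ is constant on $X$. If $X$ consists of periodic orbits, $\Phi_\infty$ is constant on $X$ as well. So the finite sets in Theorem \ref{main} can be neither omitted nor bounded.
\end{example}

\begin{example}
Let $k\le 2m$, and choose $x,y$ such that the points $f^i(x),f^i(y)$, $0\le i<k$, are all distinct. Prescribe the $1$-jets of an analytic $g$ at these points so that the $k$ functions $g(f^i(x))-g(f^i(y))$ vanish at $(x,y)$ with independent differentials. The pairs identified by $\Phi_k$ then include a manifold of dimension $2m-k$. In particular $2m-1$ measurements do not suffice.
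\end{example}

\begin{example}
Given $k$, take a small coordinate ball $B$ centered at $0$ whose first $k$ iterates have disjoint closures. There is a smooth Morse function with $g(f^i(x))=|x|^2$ for $x$ near $0$ and $0\le i<k$. Near $0$ the map $\Phi_k$ depends only on $|x|$. So some restriction such as $\sigma$-compactness is needed.
\end{example}

\begin{example}
Suppose that $f$ is analytic and $m\ge2$. Let $X=\{g_0=0\}$ be a non-empty regular level set of an analytic function. For $g=\prod_{i<k}g_0\circ f^{-i}$ the map $\Phi_k$ vanishes on $X$. So the residual set of Theorem \ref{main} contains no analytic map, although the open dense sets of Theorem \ref{open} do.
\end{example}

\section{Transversality Along Arcs}

In this section we show that a generic smooth map is transverse, along arcs, to all equations of a $\sigma$-compact family at once. We identify charts with open subsets of Euclidean space.

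A \emph{frame} consists of an open set $\Omega\subset\R^e$, charts $U_1,\dots,U_n$ of $M$, charts $V_1,\dots,V_n$ of $N$, and a $\sigma$-compact family $\mathcal Q$ of smooth maps
$$
q=(q_1,\dots,q_n):\Omega\to U_1\times\dots\times U_n.
$$
An \emph{equation} is a smooth complex valued function $G$ of $u\in\Omega$ and of finitely many variables $Y_{i,\beta}$, where $1\le i\le n$ and $\beta\in\mathbb N^m$. Here $Y_{i,0}$ ranges over $V_i$, and the other $Y_{i,\beta}$ over $\R^{\dim N}$. A family of equations is $\sigma$-compact if it is a countable union of compact families, each involving finitely many variables.

Given $\psi\in C^\infty(M,N)$ and $q\in\mathcal Q$, we write $G^\psi(u)$ for the result of substituting $Y_{i,\beta}=(\partial^\beta\psi)(q_i(u))$. An arc $\Gamma$ at $u_0\in\Omega$ is \emph{admissible} if $\psi(q_i(u_0))\in V_i$ for all $i$, and $(U_i,V_i)=(U_j,V_j)$ whenever $q_i(u_0)=q_j(u_0)$. Put $\gamma_i=q_i\circ\Gamma$. These arcs need not be distinct. We call one of them \emph{leading} if it is non-constant and no $\gamma_j$ with the same base point has smaller order.

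An equation has two kinds of differential along $\Gamma$. The first is the gradient $\nabla G\in\K^e$ of $G^\psi$. For the second, let $\gamma$ be one of the arcs $\gamma_i$, and put
$$
\partial_\gamma G=\Big(\sum_{i:\,\gamma_i=\gamma}\Big(\frac{\partial G}{\partial Y_{i,\beta}}\Big)^{\psi}(\Gamma)\Big)_\beta,\qquad \ver G=(\partial_\gamma G)_{\gamma\text{ leading}}.
$$

\begin{theorem}\label{trans}
Fix a frame and a $\sigma$-compact family $\mathcal G$ of equations. For $\psi$ in a residual subset of $C^\infty(M,N)$ the following holds. Let $q\in\mathcal Q$, let $\Gamma$ be admissible, and let $H_1,\dots,H_k\in\mathcal G$ satisfy $H_l^\psi(\Gamma)=0$. If $\ver H_1,\dots,\ver H_k$ are linearly independent over $\K$, then so are $\nabla H_1,\dots,\nabla H_k$.
\end{theorem}

For non-constant $\Gamma$ this forces $k\le e-1$, since all the gradients annihilate $d\Gamma/dt$.

We may enlarge $\mathcal G$ to a $\C$-algebra that is closed under partial derivatives and contains the components of all $Y_{i,\beta}$ and of all $q\in\mathcal Q$. The algebra generated in this way is still $\sigma$-compact. By the chain rule, for $G\in\mathcal G$ and $q\in\mathcal Q$, each partial derivative of $G^\psi$ is now of the form $\tilde G^\psi$ with $\tilde G\in\mathcal G$.

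We will cover the maps violating the theorem by countably many nowhere dense sets $\Sigma$. Each is specified by the following data, for which there are countably many choices:
\begin{itemize}
\item a splitting $u=(u',u'')$ of the coordinates, with $\rho\ge0$ coordinates in $u'$;
\item integers $r,\kappa,\tau\ge0$ and $\omega,B,L\ge1$, with $L>2\kappa$;
\item a non-empty set $I$ of indices having the same charts $(U,V)$, and closed balls $K\subset\operatorname{int}K'$ in $U$ with rational centers and radii;
\item a coordinate vector $v\in\R^{\dim N}$ and a rational linear form $\ell=(\ell_1,\dots,\ell_m)$ on $\R^m$;
\item compact subsets of $\Omega$, $V_1,\dots,V_n$, $\mathcal Q$ and $\mathcal G$, taken from fixed countable exhaustions, where the chosen equations involve only $Y_{i,\beta}$ with $|\beta|\le r$.
\end{itemize}
Put $D=n(r+\tau+1)$. The set $\Sigma$ consists of the maps $\psi$ with $\psi(K')\subset V$ that have a \emph{witness}. This is a choice of $q$, of equations $G_0,\dots,G_\rho$, and of an admissible arc $\Gamma$ at a point $u_0$, such that $u_0$, $\psi(q_i(u_0))$, $q$ and the $G_l$ lie in the chosen compact sets, and such that (W1)--(W4) below hold. We write $F_l=G_l^\psi$ and $\Delta=\det\partial(F_1,\dots,F_\rho)/\partial u'$, with $\Delta=1$ if $\rho=0$.

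\begin{enumerate}
\item[(W1)] The arcs $\gamma_i$, $i\in I$, have a common base point $\xi\in K$ and order at least $\omega$. The other $\gamma_i$ have base points outside $K'$.
\item[(W2)] $F_0,\dots,F_\rho$ vanish along $\Gamma$. The series $\Delta(\Gamma)$ has order $\kappa$, and its leading coefficient has modulus at least $1/B$.
\item[(W3)] $\Gamma''$ is a polynomial of degree less than $L$, and the coefficients of $\Gamma$ of order less than $L$ are bounded by $B$.
\end{enumerate}
For $i\in I$ and $|\beta|\le r$ form the following determinant of size $\rho+1$ along $\Gamma$:
\begin{equation}\label{det}
b_{i,\beta}=\det\left(\frac{\partial F_l}{\partial u'}\ \Big|\ \Big(\frac{\partial G_l}{\partial Y_{i,\beta}}\Big)^{\psi}v\right)_{0\le l\le\rho}.
\end{equation}
Put $c_{i,a}=\sum_{|\beta|=a}\ell^\beta b_{i,\beta}$ and $z_i=\ell(\gamma_i-\xi)$. These series define $\Lambda$ and the functions $E_0,E_1,\dots$ by \eqref{Lambda}. The last condition is:
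\begin{enumerate}
\item[(W4)] $E_{\tau'}\equiv0$ for $\tau'<\tau$, and $|E_\tau(j)|\ge1/B$ for some $j$ with $r+\tau<j\le r+\tau+D$.
\end{enumerate}

\begin{lemma}\label{cover}
If the conclusion of Theorem \ref{trans} fails for $\psi$, then $\psi$ lies in one of the sets $\Sigma$.
\end{lemma}

\begin{proof}
Let $q,\Gamma,H_1,\dots,H_k$ be a counterexample. Put $\mathfrak p=\{G\in\mathcal G: G^\psi(\Gamma)=0\}$. Choose $G_1,\dots,G_\rho\in\mathfrak p$ whose gradients form a basis of the $\K$-span of $\nabla\mathfrak p$. Choose the splitting of $u$ so that $\Delta(\Gamma)\ne0$, and let $\kappa$ be its order.

For each $G\in\mathfrak p$ there are unique $\lambda_l\in\K$ with $\nabla G=\sum\lambda_l\nabla G_l$. If we always had $\ver G=\sum\lambda_l\ver G_l$, then a linear relation among the $\nabla H_l$ would also hold among the $\ver H_l$. Hence there are $G_0\in\mathfrak p$ and a leading arc $\gamma_*$ such that
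$$
\nabla G_0=\sum_{l=1}^\rho\lambda_l\nabla G_l,\qquad \partial_{\gamma_*}G_0\ne\sum_{l=1}^\rho\lambda_l\,\partial_{\gamma_*}G_l.
$$
Fix the compact sets and $r$ accordingly. Let $\xi$ and $\omega$ be the base point and the order of $\gamma_*$, and let $I=\{i:q_i(u_0)=\xi\}$. For small balls $K,K'$ we have $\psi(K')\subset V$, and (W1) holds because $\gamma_*$ is leading.

In \eqref{det}, subtract from row $0$ the combination of the other rows with coefficients $\lambda_l$. This gives
$$
b_{i,\beta}=\pm\Delta(\Gamma)\Big(\frac{\partial G_0}{\partial Y_{i,\beta}}-\sum_l\lambda_l\frac{\partial G_l}{\partial Y_{i,\beta}}\Big)^\psi(\Gamma)\,v,
$$
with a sign independent of $i$ and $\beta$. So we can choose $v$ such that $\sum_{\gamma_i=\gamma_*}b_{i,\beta}\ne0$ for some $\beta$. Now choose a rational $\ell$ with three properties: $z_*=\ell(\gamma_*-\xi)$ has order $\omega$; $z_i\ne z_*$ whenever $\gamma_i\ne\gamma_*$; and $\sum_{\gamma_i=\gamma_*}c_{i,a}\ne0$ for some $a$. This is possible, since each property holds outside the zero set of a non-zero polynomial in $\ell$. By Lemma \ref{exp} there is a least $\tau$ with $E_\tau\not\equiv0$, and (W4) holds for large $B$.

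It remains to make $\Gamma''$ a polynomial. Take $L>2\kappa+\omega+\tau$, and let $P''$ be the truncation of $\Gamma''$ modulo $t^L$. Apply Lemma \ref{newton}(i) to $F_1,\dots,F_\rho$ and the arc $(\Gamma',\Gamma''+\sigma(P''-\Gamma''))$, where $\sigma$ is a parameter. We obtain arcs $\Gamma_\sigma=\Gamma+O(t^{L-\kappa})$, with coefficients polynomial in $\sigma$, along which $F_1,\dots,F_\rho$ vanish. Moreover $\Gamma_0=\Gamma$ and $\Gamma_1''=P''$.

We claim that every $G\in\mathfrak p$ vanishes along $\Gamma_\sigma$. For a coordinate $u_j$ of $u''$, the Jacobian determinant of $(F_1,\dots,F_\rho,G^\psi)$ with respect to $(u',u_j)$ has the form $(X_jG)^\psi$ with $X_jG\in\mathcal G$. By the definition of $\rho$ we have $X_jG\in\mathfrak p$. Differentiating $F_l(\Gamma_\sigma)=0$ in $\sigma$ and using Cramer's rule, we find
$$
\Delta(\Gamma_\sigma)\,\frac{\partial}{\partial\sigma}G^\psi(\Gamma_\sigma)=\sum_j(P''-\Gamma'')_j\,(X_jG)^\psi(\Gamma_\sigma).
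$$
Suppose that all the series $G^\psi(\Gamma_\sigma)$, $G\in\mathfrak p$, are $O(t^p)$. Then their derivatives in $\sigma$ are $O(t^{p+L-\kappa})$. The series vanish at $\sigma=0$, so they are $O(t^{p+1})$. The claim follows by induction on $p$.

In particular $F_0(\Gamma_1)=0$. Replacing $\Gamma$ by $\Gamma_1$ does not affect (W1) or the leading term of $\Delta$. By Lemma \ref{exp}(i) it does not affect $E_0,\dots,E_\tau$ either. So $\Gamma_1$ gives a witness when $B$ is large.
\end{proof}

\begin{lemma}\label{nowhere}
Each set $\Sigma$ is nowhere dense.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is dense in a non-empty open set $\mathcal U$, and take $\psi_0\in\Sigma\cap\mathcal U$. Let $s$ be an integer that is large in terms of $\mathcal U$, $\psi_0$ and the integers defining $\Sigma$. Let $\chi$ be a smooth function that equals $1$ near $K$ and is supported in the interior of $K'$. In the charts $(U,V)$ consider
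$$
\psi_0(x)+\epsilon^{s-1/2}\chi(x)\,\varphi(\ell(x)/\epsilon)\,v,
$$
extended by $\psi_0$ outside $K'$. As $\epsilon\to0$ this map tends to $\psi_0$ in $C^{s-1}$, so it lies in $\mathcal U$ for small $\epsilon$. Approximate it by $\psi_\epsilon\in\Sigma$, so closely that each derivative of the error tends uniformly to $0$. Choose a witness for $\psi_\epsilon$.

Everything below depends on $\epsilon$. We call a formal series \emph{bounded} if each of its coefficients stays bounded as $\epsilon\to0$.

\smallskip
\emph{Step 1: removing the large coefficients.}
For $i\notin I$ the Taylor series of $\psi_\epsilon$ at $q_i(u_0)$ is bounded. At $\xi$ the Taylor series is $\psi^\flat(x)+w(\ell(x-\xi))\,v$, where $\psi^\flat$ is bounded and
$$
w(z)=\sum_{j\ge s}w_jz^j,\qquad w_j=\epsilon^{s-j-1/2}\,\frac{\varphi^{(j)}(\theta)}{j!},\qquad \theta=\frac{\ell(\xi)}{\epsilon}.
$$
A superscript $\flat$ will indicate that $\psi^\flat$ is used in place of the Taylor series of $\psi_\epsilon$ at $\xi$. By compactness, the formal series $F_l^\flat$ at $u_0$ are bounded. Put $p=(s-r)\omega$. By (W1), passing to $\psi^\flat$ changes the values of the $Y_{i,\beta}$, $|\beta|\le r$, along $\Gamma$ by $O(t^p)$. Hence
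$$
F_l^\flat(\Gamma)=O(t^p),\qquad \frac{\partial F^\flat_l}{\partial u}(\Gamma)=\frac{\partial F_l}{\partial u}(\Gamma)+O(t^{p-\omega}).
$$

Let $P$ be the truncation of $\Gamma$ modulo $t^L$. By (W3) it is bounded, and $P''=\Gamma''$. Since $s$ is large, $F_l^\flat(P)=O(t^L)$, and $\Delta^\flat(P)$ has the same leading term as $\Delta(\Gamma)$. By (W2) and Lemma \ref{newton}(i) there is a \emph{bounded} arc $\Gamma^\flat=P+O(t^{L-\kappa})$ with the same $u''$-part as $\Gamma$, along which $F_1^\flat,\dots,F_\rho^\flat$ vanish. Lemma \ref{newton}(ii) gives
$$
\eta:=\Gamma'-(\Gamma^\flat)'=O(t^{p-\kappa}).
$$

Define $z_i^\flat$, $c^\flat_{i,a}$ and $\Lambda^\flat$ from $\psi^\flat$ and $\Gamma^\flat$ by the same formulas as before. The series $z_i^\flat$ and $c_{i,a}^\flat$ are bounded, and they agree with $z_i$ and $c_{i,a}$ modulo $t^{p-\kappa-\omega}$. As $s$ is large, they give the same functions $E_0,\dots,E_\tau$.

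\smallskip
\emph{Step 2: linearization.}
Put $p'=2p-2\kappa-\omega$. Expand the identity $F_l(\Gamma)=0$ to first order in $\eta$ and $w$. The terms quadratic in $\eta$ are $O(t^{2p-2\kappa})$, the mixed terms are $O(t^{2p-\kappa-\omega})$, and the terms quadratic in $w$ are $O(t^{2p})$. So for $0\le l\le\rho$,
$$
F_l^\flat+\frac{\partial F_l^\flat}{\partial u'}\,\eta+\sum_{i\in I}\sum_{|\beta|\le r}\Big(\frac{\partial G_l}{\partial Y_{i,\beta}}\Big)^\flat v\;\ell^\beta\,w^{(|\beta|)}(z_i^\flat)=O(t^{p'}),
$$
where all coefficients are evaluated along $\Gamma^\flat$. Regard the left side as a column indexed by $l$, and take its determinant with the $\rho$ columns $\partial F^\flat/\partial u'$. The term containing $\eta$ drops out. Since $F_l^\flat(\Gamma^\flat)=0$ for $l\ge1$, we obtain
\begin{equation}\label{key}
\Lambda^\flat(w)=\pm\Delta^\flat(\Gamma^\flat)\,F_0^\flat(\Gamma^\flat)+O(t^{p'}).
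\end{equation}
The first term on the right is bounded.

\smallskip
\emph{Step 3: comparing coefficients.}
Let $s\le j<s+3D+2$. Since $s$ is large, we have $j>r+\tau$ and $(j-r)\omega+\tau<p'$. By \eqref{key}, the coefficient of $t^{(j-r)\omega+\tau}$ in
$$
\Lambda^\flat(w)=\sum_{j'\ge s}w_{j'}\Lambda^\flat(z^{j'})
$$
is bounded. By (W4), the series $\Lambda^\flat(z^{j'})$ has order at least $(j'-r)\omega+\tau$. So the terms with $j'>j$ do not contribute to this coefficient. The term $j'=j$ contributes $w_jE_\tau(j)$. The terms with $j'<j$ contribute a bounded multiple of $\epsilon^{s-j+1/2}$. After division by $\epsilon^{s-j-1/2}$ we conclude that
$$
\varphi^{(j)}(\theta)\,E_\tau(j)\longrightarrow0\qquad\text{as }\epsilon\to0.
$$

Pass to a sequence along which $\theta$ converges modulo $2\pi$, and along which the coefficients of order at most $\tau$ of $c_{i,a}^\flat$ and $z_i^\flat/t^\omega$ converge. By Lemma \ref{exp}(i), $E_\tau$ converges to the function $E$ attached to the limiting coefficients. By (W4) we have $E\not\equiv0$.

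For the limiting $\theta$, the product $\varphi^{(j)}(\theta)E(j)$ vanishes at $3D+2$ consecutive integers. By Lemma \ref{profile} the first factor vanishes at no more than two of them. So $E$ vanishes at $D$ consecutive integers, which contradicts Lemma \ref{exp}(ii).
\end{proof}

Theorem \ref{trans} follows from Lemmas \ref{cover} and \ref{nowhere}.

\section{Mirrored Orbits}

Following \cite{FP}, we think of two points with the same measurements as mirroring each other. In this section we bound the set of such pairs and prove Theorem \ref{uniform}.

Fix countable atlases of $M$ and $N$. We use two kinds of frames. In both, the coordinate balls are rational and relatively compact in their charts. The family $\mathcal Q$ comes from those $f\in\mathcal F$ whose iterates map the closed balls into the chosen charts. This is an open condition on $f$, so $\mathcal Q$ is $\sigma$-compact. The index $i$ runs from $0$ to $k-1$, and $h$ runs through $\mathcal H$.

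In a frame of the first kind, $\Omega$ is a product of two coordinate balls and $u=(x,y)$. The components of $q$ are the $2k$ maps $f^i(x)$ and $f^i(y)$. We call the corresponding variables $Y_{i,\beta}$ and $Z_{i,\beta}$. The equations are
$$
A_i=h(Y_{i,0})-h(Z_{i,0}),\qquad C_{i,\alpha}=\partial^\alpha h(Y_{i,0}),\qquad C'_{i,\alpha}=\partial^\alpha h(Z_{i,0}).
$$

In a frame of the second kind, $\Omega$ is the product of a coordinate ball and a coordinate hyperplane of $\R^m$. We write $u=(x,w)$, and the components of $q$ are the maps $f^i(x)$. The equations are the $C_{i,\alpha}$ and
$$
T_i=dh(Y_{i,0})\,\mathbf Y_i\,df^i(x)\,(w_0+w),\qquad w_0\in\C^m,
$$
where $\mathbf Y_i$ is the matrix with columns $Y_{i,\beta}$, $|\beta|=1$. Thus $T_i^\psi=d(g\circ f^i)(x)(w_0+w)$.

There are countably many frames, and these families of equations are $\sigma$-compact. From now on $\psi$ satisfies Theorem \ref{trans} for all of them. We fix a nondegenerate $f\in\mathcal F$ and a nowhere flat $h\in\mathcal H$. Every arc considered below is admissible in a suitable frame.

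The equations $C_{i,\alpha}$ take care of the critical points of $h$, as follows. Suppose that $dh$ vanishes along an arc, possibly a constant one. Take a derivative of $h$ of least positive order that does not vanish along the arc, and remove one differentiation. This gives a multi-index $\alpha$ such that
\begin{equation}\label{alpha}
\partial^\alpha h=0\quad\text{and}\quad d(\partial^\alpha h)\ne0\quad\text{along the arc.}
\end{equation}

\begin{lemma}\label{triangle}
In a frame of the first kind let $(\gamma,\delta)$ be an admissible arc, and put $\gamma_i=f^i\circ\gamma$ and $\delta_i=f^i\circ\delta$. Suppose that $\Phi_k\circ\gamma=\Phi_k\circ\delta$, and that for $i<k$ the arc $\gamma_i$ is leading and different from $\delta_i$. For each $i$ let $H_i$ be either $A_i$, where $dh\ne0$ along $\psi\circ\gamma_i$, or $C_{i,\alpha}$, where \eqref{alpha} holds along $\psi\circ\gamma_i$. Then $\nabla H_0,\dots,\nabla H_{k-1}$ are linearly independent.
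\end{lemma}

\begin{proof}
The $H_i$ vanish along the arc, and the $\gamma_i$ are distinct by nondegeneracy. Since $\delta_i\ne\gamma_i$, we have $\partial_{\gamma_i}H_i\ne0$. For $j\ne i$ the term $\partial_{\gamma_j}H_i$ can be non-zero only if $\delta_i=\gamma_j$. If also $\delta_{i'}=\gamma_{j'}$, then $\gamma_{j+i'}=\delta_{i+i'}=\gamma_{j'+i}$, and so $j-i=j'-i'$. Hence the array $(\partial_{\gamma_j}H_i)_{i,j<k}$ is triangular with non-zero diagonal entries. The $\ver H_i$ are therefore independent, and Theorem \ref{trans} applies.
\end{proof}

\begin{lemma}\label{diffeo}
If $f$ is a diffeomorphism, then $\Phi_{2m}$ separates arcs.
\end{lemma}

\begin{proof}
Let $k=2m$. Suppose that $\Phi_k\circ\gamma=\Phi_k\circ\delta$ for distinct arcs that are not both constant. We may assume that the order of $\gamma$ is at most that of $\delta$. As $f$ preserves orders, all $\gamma_i$ are leading. Also $\gamma_i\ne\delta_i$. By \eqref{alpha} we can choose equations $H_i$ as in Lemma \ref{triangle}. Their gradients are $2m$ independent vectors in $\K^{2m}$ that annihilate the derivative of the non-constant arc $(\gamma,\delta)$. This is impossible.

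Next suppose that $d\Phi_k$ has rank less than $m$ along a non-constant arc $\gamma$. Divide a non-zero vector in its kernel by a coordinate of least order. The result has the form $w_0+w(t)$, where $w(t)$ is an arc at $0$ in a coordinate hyperplane. Consider the arc $(\gamma,w)$ in a frame of the second kind. The $\gamma_i$ are distinct and have the same order, so they are leading.

If $dh\ne0$ along $\psi\circ\gamma_i$, let $H_i=T_i$. Its derivative with respect to $\mathbf Y_i$ is the tensor product of $dh(\psi\circ\gamma_i)$ and $df^i(\gamma)(w_0+w)$, which is non-zero. Otherwise let $H_i=C_{i,\alpha}$ with $\alpha$ as in \eqref{alpha}. In both cases $H_i$ vanishes along the arc, and $\partial_{\gamma_j}H_i\ne0$ exactly when $j=i$. Theorem \ref{trans} now gives $2m$ independent vectors in $\K^{2m-1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Part (i) follows from Lemmas \ref{diffeo} and \ref{separate}.

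For (ii), let $(x,y)$ be a pair as in the statement, and write $x_i=f^i(x)$ and $y_i=f^i(y)$. Then $x_i\ne y_i$ for $i<k$. We discard the countably many pairs in which both points are preperiodic. Choose a frame of the first kind in which arcs at $(x,y)$ are admissible. We attach two systems of smooth functions on $\Omega$ to the pair, both vanishing there.

The system $\mathcal S_0$ contains all the $A_i^\psi$. For each $i$ with $dh(\psi(x_i))=0$ it also contains one $C_{i,\alpha}^\psi$, where \eqref{alpha} holds at the point $\psi(x_i)$. In the same way it contains one $(C'_{i,\alpha})^\psi$ whenever $dh(\psi(y_i))=0$.

The system $\mathcal S$ consists of $\mathcal S_0$ and of those relations $f^i(x)=f^j(y)$, $i,j<k$, that hold at the pair. If one of the two points is preperiodic, we also add equations that keep this point fixed.

The frame and the choices just made take only countably many values. So it suffices to treat the set $X$ of pairs for which they are all the same.

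Let $(\gamma,\delta)$ be a non-constant arc at a pair of $X$ that solves $\mathcal S=0$. One of the two arcs, say $\gamma$, is non-constant. Its base point is then not preperiodic, so $x_0,\dots,x_{k-1}$ are distinct. Any $\delta_j$ based at $x_i$ equals $\gamma_i$, by the relations in $\mathcal S$. Hence every $\gamma_i$ is leading. By Lemma \ref{triangle}, the Jacobian matrix of $\mathcal S_0$ has rank at least $k$ along the arc. The same holds if the roles of $\gamma$ and $\delta$ are exchanged.

Apply Lemma \ref{select} to $\mathcal S$ together with the $k\times k$ minors of this Jacobian matrix. It shows that the points of $X$ where the rank is less than $k$ form a discrete, hence countable, set. Near every other point of $X$, some $k$ functions of $\mathcal S_0$ define a submanifold of dimension $2m-k$ that locally contains $X$. Countably many such neighborhoods suffice.
\end{proof}

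\section{Entropy}

Once the mirrored pairs are under control, the ergodic properties pass to the observed system by a short argument.

\begin{lemma}\label{entropy}
Suppose that, for some $k$, only countably many pairs satisfy $\Phi_k(x)=\Phi_k(y)$ and $f^{k-1}(x)\ne f^{k-1}(y)$. Then $\Phi_\infty$ induces a bijection between the non-atomic ergodic measures of $f$ and those of $Q$. Corresponding measures have isomorphic natural extensions, and hence equal entropy. Moreover $h_{\rm top}(Q)=h_{\rm top}(f)$.
\end{lemma}

\begin{proof}
Let $C$ be the countable set of points that occur in such pairs. Let $\hat M$ be the space of two-sided orbits $(x_j)_{j\in\mathbb Z}$, and put $\hat\Phi((x_j))=(g(x_j))$. Let $\hat M_0$ be the invariant Borel set of orbits that avoid $C$. If $(x_j)\in\hat M_0$ and $(y_j)\in\hat M$ have the same image, then $x_{j+k-1}=y_{j+k-1}$ for every $j$. So $\hat\Phi$ is injective on $\hat M_0$, and is a Borel isomorphism of $\hat M_0$ onto its image.

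The natural extension of a non-atomic invariant measure $\mu$ gives full mass to $\hat M_0$. Hence $\hat\Phi$ identifies it with the natural extension of $\nu=(\Phi_\infty)_*\mu$, and $\nu$ determines $\mu$ among non-atomic invariant measures. An ergodic measure with an atom is carried by a periodic orbit, and so is its natural extension. Thus $\nu$ is ergodic and non-atomic whenever $\mu$ is.

Conversely, let $\nu$ be ergodic and non-atomic for $Q$. Lift it to any probability measure on $M$ and take a limit of Ces\`aro averages. This gives an invariant lift, and almost every ergodic component of it is again a lift. These components are non-atomic, since $\nu$ is.

Periodic measures have zero entropy. So the equality of the topological entropies follows from the variational principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hol}]
The holomorphic endomorphisms of $\mathbb P^n$ of degree at least two form a countable union of finite dimensional families, hence a $\sigma$-compact set. They are nondegenerate by Lemma \ref{nondegex}. Apply Theorem \ref{uniform}(ii) with $N=\R$, with $h$ the identity, and with $k=2m=4n$. This gives the first assertion, and the hypothesis of Lemma \ref{entropy}.

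An endomorphism of degree $d$ has topological entropy $n\log d$, and its equilibrium measure is its unique measure of maximal entropy; see \cite{BD}. Ergodic measures of positive entropy are non-atomic. So Lemma \ref{entropy} and the ergodic decomposition give the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat compact families of observables, for which the conclusion is stable. We use the Kupka--Smale theorem: the diffeomorphisms whose periodic points are all hyperbolic form a residual subset of $\Diff^\infty(M)$; see \cite{PM}.

\begin{theorem}\label{open}
Let $\mathcal K\subset C^\infty(M,\R)$ be a compact set of nowhere flat functions.
\begin{enumerate}
\item[(i)] The $f\in\Diff^\infty(M)$ for which $\Phi_{2m}$ separates arcs for every $g\in\mathcal K$ form an open dense set.
\item[(ii)] Let $1\le r<\infty$. There is an open dense set of $f\in\Diff^r(M)$ such that, for every $g\in\mathcal K$, the map $x\mapsto(g(f^j(x)))_{j\in\mathbb Z}$ identifies only finitely many pairs of distinct points, all of them periodic.
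\end{enumerate}
\end{theorem}

\begin{proof}
The set in (i) is open by Lemma \ref{separate} and the compactness of $\mathcal K$. For density, let $f_0$ have only hyperbolic periodic points. Apply Section 4 with $N=M$, $\mathcal F=\{f_0\}$ and $\mathcal H=\mathcal K$. We may take for $\psi$ a diffeomorphism arbitrarily close to the identity. Put $f=\psi\circ f_0\circ\psi^{-1}$. The map $\Phi_{2m}$ of $(f,g)$, composed with $\psi$, is the map $\Phi_{2m}$ of $(f_0,g\circ\psi)$. By Lemma \ref{diffeo} it separates arcs for every $g\in\mathcal K$.

For (ii), let $Z(f,g)\subset M\times M$ consist of the pairs $x\ne y$ with the same two-sided sequence of measurements, and of the pairs $(x,x)$ for which the covectors $d(g\circ f^j)(x)$, $j\in\mathbb Z$, annihilate a common non-zero vector. This set is invariant under $f\times f$. The condition $(x,y)\in Z(f,g)$ is closed in $(f,g,x,y)$ for the $C^1$ topology. Indeed, if distinct mirrored points collapse, then any limit of their directions is such a vector.

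Let $f_0$ belong to the set in (i) and have only hyperbolic periodic points. Such maps are dense in $\Diff^r(M)$. For $g_0\in\mathcal K$ the set $Z(f_0,g_0)$ is finite and invariant, so it consists of hyperbolic periodic orbits of $f_0\times f_0$. It therefore has a neighborhood $W$ with the following property: for $f$ close to $f_0$ in $C^1$, the only orbits of $f\times f$ contained in $W$ are the continuations of these periodic orbits.

By closedness, $Z(f,g)\subset W$ for $(f,g)$ near $(f_0,g_0)$. So $Z(f,g)$ is finite and consists of periodic points. Covering $\mathcal K$ by finitely many neighborhoods, we get the conclusion on a neighborhood of $f_0$.
\end{proof}

\noindent{\bf Theorem \ref{main}.} \emph{Let $M$ be a compact connected real analytic manifold of dimension $m$. For $f$ in a residual subset of $\Diff^\infty(M)$ and every non-constant real analytic $g$, the map $\Phi_{2m}$ is an embedding outside a finite set, and the exceptional points of $\Phi_k$ are periodic for large $k$. The maps $f$ and $Q$ have the same topological entropy, and $\Phi_\infty$ induces an entropy preserving bijection between their non-atomic ergodic measures.}

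\begin{proof}
Cover $M$ by finitely many closed balls in analytic charts. Let $\mathcal K_j$ be the set of functions with $\max g-\min g\ge1/j$ that satisfy $|\partial^\alpha g|\le j^{|\alpha|+1}\alpha!$ on these balls for all $\alpha$. The sets $\mathcal K_j$ are compact, and their union is the set of non-constant analytic functions. These functions are nowhere flat, because $M$ is connected. Let $f$ lie in the intersection of the open dense sets given by Theorem \ref{open}(i) for the $\mathcal K_j$. Then (i) follows from Lemma \ref{separate}, and (iii) from Lemma \ref{entropy}.

For $k\ge2m$, consider the set of pairs of distinct points identified by $\Phi_k$, and the set of points where $d\Phi_k$ is not injective. These finite sets decrease with $k$, so they are eventually constant. The limiting sets are mapped into themselves by $f\times f$ and by $f$ respectively. Since these maps are injective and the sets are finite, all their points are periodic. This proves (ii).
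\end{proof}

\end{document}
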